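\documentclass[3p,preprint]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newproof{proof}{Proof}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\LL}{{\cal L}}
\newcommand{\bd}{^{\rm bd}}
\newcommand{\DCM}{\mathsf{DCM}}
\newcommand{\NCM}{\mathsf{NCM}}
\newcommand{\DFA}{\mathsf{DFA}}

\begin{document}
\begin{frontmatter}

\title{Bounded Languages, Semilinear Trios, and Deterministic Counter Machines: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Carpi, D'Alessandro, Ibarra, and McQuillan that every bounded language in a semilinear trio is accepted by a one-way deterministic reversal-bounded multicounter machine ($\DCM$). The machine runs a deterministic finite automaton for $w_1^*\cdots w_k^*$ and counts its transitions. These counts determine the input word, and the trio operations show that the counts of the words in the language form a semilinear set. No counter machine is determinized, and no factorization of the input is computed. The effective version of the theorem, the decidability of containment, equivalence, and disjointness, and the criterion for a semilinear trio to have the same bounded languages as $\DCM$ are then derived.
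\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Boundedness and semilinearity are two classical restrictions under which questions about languages become questions about vectors of integers \cite{Ginsburg}. A language is {\em bounded} if it is contained in $w_1^*\cdots w_k^*$ for some non-empty words $w_1,\ldots,w_k$. A {\em semilinear trio} is a family of languages with semilinear Parikh images that is closed under $\lambda$-free morphism, inverse morphism, and intersection with regular languages. Examples include the context-free languages \cite{Parikh}, the finite-index ET0L languages \cite{RV}, and the languages of one-way nondeterministic reversal-bounded multicounter machines ($\NCM$) \cite{Ibarra}.

The main theorem of Carpi, D'Alessandro, Ibarra, and McQuillan \cite{CDIM} states that every bounded language in a semilinear trio is accepted by a deterministic such machine ($\DCM$). Their proof shows that the set of tuples $(i_1,\ldots,i_k)$ with $w_1^{i_1}\cdots w_k^{i_k}\in L$ is semilinear. It then invokes the theorem of Ibarra and Seki \cite{IS} that every bounded $\NCM$ language is a $\DCM$ language. The difficulty lies in this second step. A deterministic one-way machine cannot guess where one block of the input ends and the next begins, and there may be many answers: for instance, $(ab)^i a (ba)^j$ depends only on $i+j$.

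The closest other work is that of Cadilhac, Finkel, and McKenzie \cite{CFM}, who determinize Parikh automata accepting bounded languages. Together with \cite{CFMexp}, this gives another route through the second step. They begin with a nondeterministic automaton that guesses the exponents, and apply a subset construction whose registers are updated by affine maps. They then put the accepting runs into a normal form, and remove the affine maps using the ultimate periodicity of powers in a finite matrix monoid.\footnote{This describes the arXiv version of \cite{CFM}, which also obtains a special shape for the resulting automata. The results of \cite{IS} are quoted as they are stated in \cite{CDIM}, and their proofs are not compared here. Statement numbers from \cite{CDIM} refer to its arXiv version.}

In this paper, the second step is avoided by never introducing the exponents. Take any deterministic finite automaton for $w_1^*\cdots w_k^*$, and encode a word by the number of times that its run uses each transition. This encoding is injective on accepted words. Also, the runs on the words of $L$ are obtained from $L$ by one inverse morphism and one intersection with a regular language, so the encodings of these words form a semilinear set. A machine therefore only has to count transitions and test the result. The subset construction on registers, the normal form, and the matrix argument all become unnecessary.

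The three lemmas used are known in substance, and each is proved in full below. The injectivity in Lemma \ref{lem:injective} is a familiar property of flat automata, and is even taken as their definition in \cite{CHHHL}. It rests on the classical fact that an automaton for a bounded language cannot have two non-commuting cycles at a useful state (see \cite{GS66,Ginsburg}). The reduction to independent periods in Lemma \ref{lem:linear} goes back to Ginsburg and Spanier \cite{GS64}. Lemma \ref{lem:machine} is proved in \cite{CFMexp} using quantifier elimination, and the counter test is traced there to Ibarra and Su \cite{IbarraSu}. The contribution here is to apply the closure properties to runs, where \cite{CDIM} applies them to exponents. We have not found this argument in the literature.

Section \ref{sec:prelims} fixes the notation. Section \ref{sec:main} contains the whole proof of the main theorem, and assumes only that regular languages have deterministic finite automata. Section \ref{sec:consequences} derives the decidability results and the criterion that accompany the theorem in \cite{CDIM}, and recovers the theorem of Ibarra and Seki. Section \ref{sec:conclusions} concludes.

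\section{Preliminaries}
\label{sec:prelims}

The empty word is $\lambda$, and $\N$ is the set of non-negative integers. A subset of $\N^d$ is {\em linear} if it has the form $\vec v_0+\N\vec v_1+\cdots+\N\vec v_r$, with {\em constant} $\vec v_0\in\N^d$ and {\em periods} $\vec v_1,\ldots,\vec v_r\in\N^d$. It is {\em semilinear} if it is a finite union of linear sets. The {\em Parikh image} $\psi(w)$ lists the number of occurrences in $w$ of each letter of the alphabet.

A family $\LL$ is {\em semilinear} if $\psi(L)$ is semilinear for every $L\in\LL$. We write $\LL\bd$ for the family of its bounded members. We call $\LL$ {\em effective} if its languages have finite descriptions on which the assumed closure operations can be carried out, and from which constants and periods for the Parikh image can be computed.

A {\em one-way multicounter machine} \cite{Ibarra} has a finite control and finitely many counters, initially zero. Its input is followed by an end-marker $\lhd$. A move either reads the next symbol or reads nothing (a $\lambda$-move), and may depend on which counters are zero. It changes the state and adds $-1$, $0$, or $1$ to each counter, never making one negative. A word $w$ is accepted if a final state can be reached with all of $w\lhd$ read. The machine is {\em deterministic} if at most one move applies in each configuration. It is {\em $l$-reversal-bounded} if, in accepting computations, each counter switches between non-decreasing and non-increasing phases at most $l$ times. The classes of nondeterministic and deterministic reversal-bounded machines are $\NCM$ and $\DCM$, and their language families are $\LL(\NCM)$ and $\LL(\DCM)$.

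Let $A$ be a complete deterministic finite automaton ($\DFA$) over $\Sigma$. We regard its set $T$ of transitions $(p,a,q)$ as an alphabet. Let $h\colon T^*\to\Sigma^*$ be the morphism sending $(p,a,q)$ to its label $a$, and let $R\subseteq T^*$ be the regular language of all paths from the initial state to a final state. Every $w\in\Sigma^*$ labels exactly one path $\rho(w)\in T^*$ from the initial state, called its {\em run}. The {\em transition count} of $w$ is
$$c(w)=\psi(\rho(w))\in\N^{|T|}.$$

\section{Bounded Languages and Transition Counts}
\label{sec:main}

First, it is shown that no information is lost by counting transitions.

\begin{lemma}
\label{lem:injective}
If $A$ is a $\DFA$ and $L(A)$ is bounded, then $c$ is injective on $L(A)$.
\end{lemma}
\begin{proof}
Suppose that $c(u)=c(v)$ for distinct $u,v\in L(A)$. The two runs are distinct and equally long, so
$$\rho(u)=\gamma e\alpha,\qquad \rho(v)=\gamma f\beta,$$
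where $e\neq f$ are transitions leaving the same state $q$. Since $\psi(e\alpha)=\psi(f\beta)$, the transition $f$ occurs in $\alpha$, and $e$ occurs in $\beta$. Both runs therefore return to $q$, which gives a cycle at $q$ starting with $e$ and another starting with $f$. Their labels $x$ and $y$ start with different letters, as $A$ is deterministic. Hence $xy\neq yx$, and for every $n$,
$$h(\gamma)\,\{xy,yx\}^n\,h(e\alpha)\subseteq L(A)$$
consists of $2^n$ words of length $|u|+n|xy|$. But a subset of $w_1^*\cdots w_k^*$ has at most $(m+1)^k$ words of length $m$. For large $n$, this is a contradiction.
\qed
\end{proof}

The next two lemmas show that a $\DCM$ can check a semilinear condition on the transition count. A {\em test} is a condition on $\vec x\in\N^d$ of the form $f(\vec x)\in\N$, where $f$ is an affine function with rational coefficients.

\begin{lemma}
\label{lem:linear}
Every semilinear set $S\subseteq\N^d$ is, effectively, a finite union of sets each defined by a finite conjunction of tests.
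\end{lemma}
\begin{proof}
It suffices to treat $S=\vec v_0+\N\vec v_1+\cdots+\N\vec v_r$, and we use induction on $r$.

If the periods are linearly independent (in particular, if $r=0$), extend them to a basis of $\mathbb{Q}^d$. Let $f_1(\vec x),\ldots,f_d(\vec x)$ be the coordinates of $\vec x-\vec v_0$ in this basis. Then $\vec x\in S$ if and only if $f_j(\vec x)\in\N$ for all $j$, and $-f_j(\vec x)\in\N$ for all $j>r$.

Otherwise, $\sum_{j=1}^r z_j\vec v_j=\vec 0$ for some integers $z_j$, at least one of them positive. Given $\vec x=\vec v_0+\sum_{j=1}^r n_j\vec v_j$ with all $n_j\in\N$, subtract $(z_1,\ldots,z_r)$ from $(n_1,\ldots,n_r)$ for as long as all entries stay non-negative. This preserves $\vec x$, and it stops with $n_j<z_j$ for some $j$. Hence $S$ is the union of the finitely many linear sets
$$(\vec v_0+n\vec v_j)+\sum_{1\le i\le r,\ i\neq j}\N\vec v_i \qquad (1\le j\le r,\ 0\le n<z_j),$$
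each of which has $r-1$ periods.
\qed
\end{proof}

\begin{lemma}
\label{lem:machine}
Given a $\DFA$ $A$ and a semilinear set $S\subseteq\N^{|T|}$, one can construct a $1$-reversal-bounded $\DCM$ accepting $\{w\in L(A)\mid c(w)\in S\}$.
\end{lemma}
\begin{proof}
Describe $S$ by tests as in Lemma \ref{lem:linear}. Write the function of each test as $f=(f^+-f^-)/D$, where $D$ is a positive integer and $f^+,f^-$ are affine with coefficients in $\N$. The machine $M$ has one pair of counters for each test, and it adds fixed numbers to counters by fixed sequences of $\lambda$-moves. On input $w$, it works as follows.
\begin{enumerate}
\item $M$ loads each pair with the constant terms of $f^+$ and $f^-$. It then simulates $A$, and whenever $A$ uses a transition $t$, it adds to each pair the coefficients of the $t$-coordinate in $f^+$ and $f^-$. When $\lhd$ is read, the pair holds $f^+(c(w))$ and $f^-(c(w))$.
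\item For each pair in turn, $M$ decrements both counters together until one is zero. If the second is still positive, the test fails. Otherwise, $M$ empties the first while counting modulo $D$, and the test succeeds exactly when the remainder is $0$. The outcome is kept in the finite control.
\item $M$ accepts if $A$ ended in a final state and all tests of some conjunction succeeded.
\end{enumerate}
Then $M$ is deterministic and accepts the required language. Counters only increase in step 1 and only decrease in step 2.
\qed
\end{proof}

The main theorem, together with its effective version \cite[Propositions 12 and 13]{CDIM}, now follows. Closure under $\lambda$-free morphism is not needed.

\begin{proposition}
\label{prop:main}
Let $\LL$ be a semilinear family closed under inverse morphism and intersection with regular languages, such as any semilinear trio. Then every bounded language $L\in\LL$ is accepted by a $1$-reversal-bounded $\DCM$. If $\LL$ is effective, the machine can be constructed from $L$ and words $w_1,\ldots,w_k$ with $L\subseteq w_1^*\cdots w_k^*$.
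\end{proposition}
\begin{proof}
Let $A$ be any $\DFA$ whose language is bounded and contains $L$, for example a $\DFA$ for $w_1^*\cdots w_k^*$. Then
$$\rho(L)=h^{-1}(L)\cap R\in\LL,$$
so $c(L)=\psi(\rho(L))$ is semilinear. By Lemma \ref{lem:injective},
$$L=\{w\in L(A)\mid c(w)\in c(L)\},$$
and Lemma \ref{lem:machine} provides the machine. If $\LL$ is effective, then so is every step.
\qed
\end{proof}

\begin{example}
\rm
Consider the context-free language $L=\{(ab)^n a^j (ba)^n\mid n\ge 0,\ j\ge 1\}$. It is contained in $(ab)^*a^+(ba)^*$, which is accepted by the $\DFA$ with initial state $0$, final states $1,2,4$, and transitions
$$(0,a,1),\ (1,b,0),\ (1,a,2),\ (2,a,2),\ (2,b,3),\ (3,a,4),\ (4,b,3),$$
with all others leading to a rejecting sink. Let $x$ count the uses of $(1,b,0)$, let $y$ count the transitions entering state $3$, and let $z$ count the uses of $(1,a,2)$. An accepted word is in $L$ exactly when $z=1$ and $x=y$, or $z=0$ and $x$ is even. In the second case the word is $(ab)^xa$, which has $x+1$ factorizations of the form $(ab)^i a(ba)^{i'}$. The machine does not choose among them.
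\end{example}

\section{Decision Problems and Bounded Semilinear Languages}
\label{sec:consequences}

Two languages can be encoded with the same automaton. This gives the decidability results of \cite[Corollary 14]{CDIM} without using any decision procedure for counter machines. We need the classical fact that semilinear sets are effectively closed under intersection and difference \cite{GS64}.

\begin{corollary}
\label{cor:decide}
Let $\LL_1$ and $\LL_2$ be effective semilinear trios. Given $L_1\in\LL_1\bd$ and $L_2\in\LL_2\bd$, with words over which they are bounded, it is decidable whether $L_1\subseteq L_2$, whether $L_1=L_2$, and whether $L_1\cap L_2=\emptyset$.
\end{corollary}
\begin{proof}
Concatenate the two lists of words to obtain $L_1\cup L_2\subseteq w_1^*\cdots w_k^*$, and take a $\DFA$ for the right-hand side. As in Proposition \ref{prop:main}, compute the semilinear sets $c(L_1)$ and $c(L_2)$. By Lemma \ref{lem:injective}, each of the three relations holds for $L_1,L_2$ if and only if it holds for $c(L_1),c(L_2)$, and this can be decided.
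\qed
\end{proof}

It remains to determine when a semilinear trio contains every bounded $\DCM$ language. Following \cite{CDIM}, we consider three families. Below, $w_1,\ldots,w_k$ range over non-empty words and $S$ over semilinear sets of the appropriate dimension.
\begin{itemize}
\item ${\cal G}$, the {\em bounded Ginsburg semilinear} languages, consists of all $\{w_1^{i_1}\cdots w_k^{i_k}\mid (i_1,\ldots,i_k)\in S\}$.
\item ${\cal D}$ consists of the languages of this form in which $w_1,\ldots,w_k$ are distinct letters.
\item ${\cal P}$, the {\em bounded Parikh semilinear} languages, consists of all $\{w\in w_1^*\cdots w_k^*\mid\psi(w)\in S\}$.
\end{itemize}
We use the fact that $\LL(\NCM)$ is a semilinear trio. Its semilinearity is due to Ibarra \cite{Ibarra}, and the closure properties are the standard finite-control constructions. This fact concerns only nondeterministic machines.

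The first assertion below contains the theorem of Ibarra and Seki, and the second is the criterion of \cite[Proposition 12]{CDIM}. Apart from the use of Section \ref{sec:main}, the proof follows \cite{CDIM}.

\begin{proposition}
\label{prop:criterion}
$\LL(\NCM)\bd=\LL(\DCM)\bd={\cal G}$. Moreover, for a semilinear trio $\LL$, the following are equivalent:
\begin{enumerate}
\item $\LL\bd=\LL(\NCM)\bd=\LL(\DCM)\bd$.
\item ${\cal G}\subseteq\LL$.
\item ${\cal P}\subseteq\LL$.
\item ${\cal D}\subseteq\LL$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $w_1,\ldots,w_k$, take distinct letters $b_1,\ldots,b_k$ and the $\lambda$-free morphism $g$ with $g(b_i)=w_i$. We make three observations.
\begin{enumerate}
\item[(a)] Every semilinear trio $\LL$ satisfies $\LL\bd\subseteq{\cal G}$. Indeed, if $L\in\LL$ and $L\subseteq w_1^*\cdots w_k^*$, then the exponent tuples of the words of $L$ form the semilinear set $\psi(g^{-1}(L)\cap b_1^*\cdots b_k^*)$.
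\item[(b)] Every trio containing ${\cal D}$ contains ${\cal G}$, since each member of ${\cal G}$ is the image of a member of ${\cal D}$ under such a morphism $g$.
\item[(c)] ${\cal D}\subseteq{\cal P}\subseteq\LL(\NCM)\bd$. The first inclusion is immediate. For the second, Lemma \ref{lem:machine} applied to the one-state $\DFA$ for $\Sigma^*$ gives a machine for $\{w\mid\psi(w)\in S\}$, and it remains to intersect with $w_1^*\cdots w_k^*$.
\end{enumerate}
Applied to $\LL(\NCM)$, these give $\LL(\NCM)\bd={\cal G}$. Proposition \ref{prop:main} gives $\LL(\NCM)\bd\subseteq\LL(\DCM)\bd$, and the reverse inclusion is trivial. Conditions 1 and 2 are now equivalent by (a). Since ${\cal D}\subseteq{\cal P}\subseteq{\cal G}$, condition 2 implies 3, and 3 implies 4. Finally, 4 implies 2 by (b).
\qed
\end{proof}

\section{Conclusions and Future Directions}
\label{sec:conclusions}

It was shown that every bounded language in a semilinear trio is defined by a semilinear condition on the transition counts of a $\DFA$ that depends only on the bounding words. This gives a direct construction of a $\DCM$, and it reduces the comparison of bounded languages to the comparison of semilinear sets.

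The results of \cite{CDIM} on finite-index grammars, ambiguity, and commutative regularity are separate from this theorem and were not reproved. It would be interesting to know whether transition counts also shorten the proof that bounded Ginsburg semilinear languages are commutatively regular. One may also ask how many counters are needed, as the construction above makes no attempt to save them.

\end{document}
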